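\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Lc}{\mathfrak c}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Ls}{\mathfrak s}
\newcommand{\Lf}{\mathfrak f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
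\newcommand{\can}{\operatorname{can}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\geom}{\mathrm{geom}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Monodromy of orbital exponential sums]{Monodromy of Orbital Exponential Sums on Graded Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fourier transform of a regular semisimple orbit in an arbitrary cyclically graded semisimple Lie algebra, with twisted coefficients. In large characteristic, its connected monodromy group acts on each irreducible summand through a product of classical groups, whose degrees are read off from a reflection subgroup of the little Weyl group. This carries Katz's theorem on Kloosterman sums to arbitrary rank and gives Sato--Tate laws.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we compute the monodromy of the Fourier transform of a regular semisimple orbit in a graded Lie algebra. Without a grading, this transform is the trigonometric sum on which Springer \cite{Sp} built his theory, and its monodromy is finite. For symmetric pairs, Grinberg, Vilonen and Xue \cite{GVX1} determined its limit as the orbit tends to the nilpotent cone, and found Hecke algebras with parameters $\pm1$. That limit is studied for more general gradings in \cite{Gr,GVX2,VX}. Our subject is the transform before the limit is taken. In rank one it is a Kloosterman sum, whose monodromy was found by Katz \cite{K2,K3}. We treat all gradings, in every rank.

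Let $\Lg=\bigoplus_{i\in\bZ/m}\Lg_i$ be a graded semisimple Lie algebra, let $K$ be the connected group with Lie algebra $\Lg_0$, and let $W$ be the little Weyl group. Let $X\subset\Lg_1$ be a regular semisimple $K$-orbit of dimension $d$, and let $\cL_\chi$ be a rank one equivariant local system on $X$, with trace function $t_\chi$. Over a finite field $k$, we consider the sums:
\[
S(y)=\sum_{v\in X(k)}t_\chi(v)\,\psi(\la v,y\ra),\qquad y\in\Lg_{-1}(k).
\]
In large characteristic they are, on an open set, the traces of a local system of rank $|W|$. From the rank one slices of the grading we define a reflection subgroup $W^\flat_\chi\subset W$. For a symmetric pair, it is generated by the reflections which carry the parameter $-1$ in \cite{GVX1}. Our main Theorem~\ref{main} says that the connected monodromy group has $[W:W^\flat_\chi]$ irreducible summands. It acts on each of them through a product of groups $SL$, $Sp$ or $SO$, with one factor of degree $|W_j|$ for each irreducible factor $W_j$ of $W^\flat_\chi$. For example, a generic orbit of binary quartics gives $SL_6$, one of ternary cubics gives $SO_{24}$, and one of trivectors in nine variables gives $SO_{155520}$.

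The main step is Proposition~\ref{generation}, which says that the monodromy group over $\bC$ is generated by a torus and the groups of the rank one slices. Reduction to rank one by Picard--Lefschetz theory is the method of \cite{Gr,GVX1}. The principle that Stokes data should be determined where critical values collide appears in \cite{KS2}. Here we obtain the form we need from Zariski's theorem on plane curves. The use of additive convolution to pass to large characteristic is due to Katz \cite[Chapters 12--14]{K3}, and we include a proof of the version we need. Convolution groups on abelian varieties are studied through minuscule representations in \cite{Kr,LS}. Another generalization of Kloosterman sheaves, with values in the dual group, is constructed in \cite{HNY,Y}.

The paper is organized as follows. Section~\ref{prelim} recalls graded Lie algebras and convolution on the line. Section~\ref{statement} states the main theorem and its counterpart over $\bC$, Theorem~\ref{complex}. Section~\ref{examples} gives examples. Section~\ref{key} contains the geometric arguments. We prove Theorem~\ref{complex} in Section~\ref{proofcomplex} and the main theorem in Section~\ref{proofmain}.

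\section{Preliminaries}\label{prelim}

In this section we work over $\bC$, in the classical topology, with complex coefficients.

\subsection{Graded Lie algebras}
Let $G$ be a connected semisimple group and let $\theta$ be an automorphism of finite order $m$, with eigenspaces $\Lg_i$. We write $K=(G^\theta)^0$, $\Lk=\Lg_0$ and $V=\Lg_1$. The Killing form $\la\ ,\ \ra$ identifies $V^*$ with $\Lg_{-1}$. Fix a Cartan subspace $\Lc\subset V$, which we assume to be nonzero, and put:
\[
Z=Z_K(\Lc),\qquad I=Z/Z^0,\qquad W=N_K(\Lc)/Z.
\]
We use the following results of Vinberg \cite{Vi}, which also hold for reductive $G$. The closed orbits in $V$ are the semisimple ones, and each meets $\Lc$ in one $W$-orbit. The group $W$ is a finite complex reflection group, and $\bC[V]^K=\bC[\Lc]^W$. The null cone consists of the nilpotent elements and has finitely many orbits.

We have $\Lc^W=0$. Indeed, an element $v\in V^K$ is semisimple, so $\operatorname{ad}v$ permutes the graded pieces of $[\Lg,v]$ cyclically and bijectively. It kills the piece of degree zero, so $v=0$. Hence there are no linear invariants.

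Let $\Ll$ be the centralizer of $\Lc$ in $\Lg$. The degree $1$ part of its center is $\Lc$, and we identify the degree $-1$ part with $\Lc^*$. These eigenspaces are Galois conjugate, so $\Lc^*$ also has centralizer $\Ll$. An element of $\Lc$ or $\Lc^*$ is \emph{regular} if its centralizer is $\Ll$. We write $\Lc^{\reg}\subset\Lc$ and $B\subset\Lc^*$ for the sets of regular elements. The group $W$ acts freely on both. The complement of $B$ is a finite union of hyperplanes, called \emph{walls}.

The dual spaces $[\Ll,\Ll]_{\pm1}$ consist of nilpotent elements, so $Z^0$ has an open orbit on each. Fix $y_0$ in the open orbit on $[\Ll,\Ll]_{-1}$. The grading is \emph{stable} if $y_0=0$, as it is for every symmetric pair. By the Jordan decomposition and the choice of $y_0$, we have:
\begin{equation}\label{centralizer}
\{v\in V\mid [v,b+y_0]=0\}=\Lc\qquad(b\in B).
\end{equation}
It follows that $U=K\cdot(B+y_0)$ is an open cone in $V^*$. Let $N$ be the stabilizer of $y_0$ in $N_K(\Lc)$. Then $N$ maps onto $W$, and $N\cap Z$ maps onto $I$.

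\subsection{Rank one slices}
Let $H\subset\Lc^*$ be any linear hyperplane. Its centralizer $G_H\subset G$ is connected, reductive and $\theta$-stable, and has $\Lc$ as a Cartan subspace. Put $K_H=(G_H^\theta)^0$, with Lie algebra $\Lk_H$. The little Weyl group $W_H\subset W$ of $G_H$ fixes $H$ pointwise, so it is cyclic. It is trivial if $H$ is not a wall. We fix an eigenvector $\xi_H\in\Lc^*-H$ of $W_H$.

\subsection{Convolution on the line}\label{line}
Let $\cP$ be the category of perverse sheaves $A$ on $\bC$ with $R\Gamma_c(\bC,A)=0$. We write $A*A'=R\,\mathrm{add}_!(A\boxtimes A')$ and $\one=Rj_*\bC[1]$, where $j:\bC^*\to\bC$. For any constructible complex $A$, the complex $\Pi A=A*\one$ differs from $A$ by a constant complex. It lies in $\cP$ if the vanishing cycles of $A$ are in degree zero. We recall two facts.

First, join the singular points $a$ of a perverse sheaf to a base point by disjoint paths. The sheaf is then equivalent to the data of its generic stalk $\Psi$, its vanishing cycles $\Phi_a$, and maps $\can_a:\Psi\to\Phi_a$ and $\var_a:\Phi_a\to\Psi$. The local monodromies are $1+\var_a\can_a$. The sheaf lies in $\cP$ exactly when $\bigoplus\var_a$ is an isomorphism. So an object of $\cP$ is the same as the spaces $\Phi_a$ together with the maps $m_{a'a}=\can_{a'}\var_a$. See \cite{GMV}.

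Second, $(\cP,*,\one)$ is a Tannakian category, and $\Phi=\bigoplus_a\Phi_a$ is a fiber functor by the Thom--Sebastiani theorem. The grading by $a\in\bC$ and the monodromy on $\Phi$ respect tensor products. See \cite[Chapter 12]{K3}, \cite[Section 4]{KS1} and \cite[Chapter 2]{FJ}, up to Verdier duality. We write $\Gamma(A)\subset GL(\Phi(A))$ for the Tannakian group of $A$. It contains the \emph{grading torus}, whose character group is generated by the singular points.

Suppose that the singular points of $A$ lie very close to a finite set $S$. For $a\in S$, let $A_{[a]}\in\cP$ be the object which agrees with $A$, up to constants, on a disk around $a$ and has no singular points outside it. We call $A_{[a]}$ the \emph{cluster} of $A$ at $a$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item[(i)] A vector $v\in\Phi_0(A)$ comes from a morphism $\one\to A$ if and only if $\var_0v$ is invariant under all monodromy. It comes from a morphism $\one\to A_{[0]}$ if and only if $\var_0v$ is invariant under the monodromy in the disk around $0$.
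\item[(ii)] If the monodromy on $\Phi(A)$ is a scalar $\pm1$, then $\Gamma(A)\subset\pm\Gamma(A)^0$.
\item[(iii)] Let the singular points of $A$ and $A'$ lie within $\epsilon$ of $S$ and $S'$, where $\epsilon$ is small compared with the distances in $S+S'$. There are isomorphisms, compatible with the tensor structure of $\Phi$:
\[
(A*A')_{[c]}\cong\bigoplus_{a+a'=c}A_{[a]}*A'_{[a']}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The object $\one$ has $\var_0=1$ and $\can_0=0$. So a morphism from it is a vector $v$ with $\can_a\var_0v=0$ for all $a$. The maps $\var_a$ are injective, so this is the stated invariance. The same applies on a disk, since $\one$ has no derived morphisms to constant sheaves. This proves (i).

An object on which the grading torus and the monodromy act trivially is a sum of copies of $\one$. This proves (ii).

For (iii), the stalk of $A*A'$ at $t$ is $R\Gamma_c(\bC_s,A_s\otimes A'_{t-s})$. Let $t$ be near $c$, and restrict to the closed disks $|s-a|\le r$, where $\epsilon\ll r\ll1$. Outside these disks, the singular points of the two factors meet neither each other nor the boundary. So the complement contributes a complex which is locally constant in $t$. The same holds for $A_{[a]}*A'_{[a']}$, and changing either factor by a constant changes the result by a constant. This gives the isomorphism. It is compatible with the Thom--Sebastiani isomorphism, because the latter is defined locally at the pairs of singular points.
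\end{proof}

\section{Statement of the main theorem}\label{statement}

\subsection{Orbital exponential sums}
For $x\in\Lc^{\reg}$, put $X=K\cdot x\cong K/Z$ and $d=\dim X$. A character $\chi:I\to\bC^*$ defines a rank one equivariant local system $\cL_\chi$ on $X$.

Fix a prime $\ell$ and an isomorphism $\Ql\cong\bC$. Choose a model of all the data of Section~\ref{prelim} over a ring $R\ni1/\ell$ of $S$-integers in a number field, with $I$ and $W$ constant. Let $k$ be a finite $R$-field with $q$ elements and characteristic $p$, let $\psi$ be a nontrivial additive character of $k$, and let $x\in\Lc^{\reg}(k)$. We define a sheaf on $U_k$ by:
\[
\cF=R^d\,\mathrm{pr}_{U!}\bigl(\cL_\chi\otimes\cL_\psi(\la v,y\ra)\bigr),\qquad \mathrm{pr}_U:X\times U\to U.
\]
Up to a shift, it will turn out to be the Fourier--Deligne transform of $\cL_\chi$, restricted to $U$. Its trace function is then $(-1)^dS(y)$.

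\subsection{The group $W^\flat_\chi$}
Return to $\bC$, and let $H$ be a wall. The linear function $\xi_H+y_0$ on $X_H=K_H\cdot x$ is a Morse function with critical set $W_Hx$; see Lemma~\ref{family}. Its critical values are the vertices of a regular polygon. Join two vertices if their vanishing cycles, taken along the chord and with coefficients in $\cL_\chi$, have nonzero intersection number. The group $W_H$ acts on this graph, simply transitively on vertices. So the connected components are the orbits of a subgroup $W_H(\chi)\subset W_H$. By Lemma~\ref{wall}, this subgroup does not depend on $x$.

\begin{definition}
The group $W^\flat_\chi\subset W$ is generated by the subgroups $W_H(\chi)$ for all walls $H$. We write $W^\flat_\chi=W_1\times\dots\times W_r$ for its decomposition into irreducible reflection groups.
\end{definition}

\subsection{Statement of the theorem}

\begin{thm}\label{main}
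There is an integer $p_0$, depending only on $(G,\theta)$ and the chosen model, such that the following holds for $p>p_0$ and for all $x\in\Lc^{\reg}(k)$, $\chi$ and $\psi$.
\begin{enumerate}
\item[(i)] The sheaf $\cF$ is lisse of rank $|W|$, geometrically irreducible and pure of weight $d$. In particular, $|S(y)|\le|W|\,q^{d/2}$ for $y\in U(k)$.
\item[(ii)] Let $\Gamma_{\geom}$ be its geometric monodromy group. Under $\Gamma_{\geom}^0$, the stalk of $\cF$ is a direct sum of $[W:W^\flat_\chi]$ irreducible representations. Each has the form:
\[
E_1\otimes\dots\otimes E_r,\qquad\dim E_j=|W_j|,
\]
and $\Gamma^0_{\geom}$ has the same image on it as $C_1\times\dots\times C_r$, where $C_j$ is $SL(E_j)$, $Sp(E_j)$ or $SO(E_j)$.
\item[(iii)] Suppose that $\chi=1$ and that $W^\flat_\chi=W$ is irreducible. Then:
\[
\Gamma^0_{\geom}=
\begin{cases}
SL_{|W|}&\text{if }-x\notin Wx,\\
Sp_{|W|}&\text{if }-x\in Wx\text{ and $d$ is odd},\\
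SO_{|W|}&\text{if }-x\in Wx\text{ and $d$ is even}.
\end{cases}
\]
\end{enumerate}
\end{thm}

In particular, the monodromy is finite if and only if $W_\chi^\flat$ is trivial.

\begin{cor}\label{satotate}
Suppose that the grading is stable and that $W^\flat_\chi=W$ is irreducible. Take a sequence of triples $(k,x,\psi)$ with $p>p_0$ and $q\to\infty$, all with the same group $C=\Gamma^0_{\geom}$. Then the numbers $q^{-d/2}|S(y)|$, for $y\in B(k)$, become distributed as $|\operatorname{tr}g|$, where $g$ is Haar distributed in a compact form of $C$.
\end{cor}

\begin{remark}
The proof gives no explicit $p_0$. When $W^\flat_\chi\ne W$, one simple factor of $\Gamma^0_{\geom}$ may act on several summands, and we do not list these coincidences. Outside case (iii), we do not give a closed rule for the choice among $SL$, $Sp$ and $SO$.
\end{remark}

\subsection{The theorem over $\bC$}
Let $x\in\Lc^{\reg}(\bC)$. For $b\in B$, regard $b+y_0$ as a function $X\to\bC$, and put:
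\[
A_b=\Pi\bigl(R(b+y_0)_!\,\cL_\chi[d]\bigr).
\]
These are the fibers of a complex $\cA$ on $\bC\times B$. We will see that $A_b\in\cP$, and that $\Gamma=\Gamma(A_b)$ is the same for all $b$ outside countably many hyperplanes.

\begin{thm}\label{complex}
The description in Theorem~\ref{main}(ii) holds for the derived group of $\Gamma^0$, acting on $\Phi(A_b)$.
\end{thm}

\section{Examples}\label{examples}

\subsection{Symmetric pairs}
Let $m=2$, and use the notation $\delta(s)$ and $W^0_{\mathfrak a,\chi}$ of \cite{GVX1}. For the wall of a reflection $s$, the variety $X_H$ is an affine quadric of dimension $\delta(s)$. Its two vanishing cycles are the same sphere $S^{\delta(s)-1}$. Their intersection number is $\pm2$ if $\delta(s)$ is odd and $\cL_\chi|_{X_H}$ is trivial, and is zero otherwise. So $W^\flat_\chi$ is generated by the reflections $s\in W^0_{\mathfrak a,\chi}$ with $\delta(s)$ odd. For a split pair and $\chi=1$ it is all of $W$. In the group case it is trivial, in agreement with \cite{Sp}.

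\subsection{Gradings of prime order}
Suppose that $G$ is simply laced, that $m\in\{2,3,5\}$, and that $\Ll$ is a Cartan subalgebra on which $\theta$ has no fixed vector. The roots vanishing on a wall form a system of rank $m-1$ with an automorphism of order $m$ and no fixed vector. This system is $A_{m-1}$. The slice $X_H$ is the torus $v_1\cdots v_m=\mathrm{const}$, with the function $v_1+\dots+v_m$. The associated differential equation is the pullback of the classical Kloosterman equation by the $m$-th power. It has regular unipotent monodromy at zero, so the graph of vanishing cycles is connected. Hence $W^\flat_1=W$, and Theorem~\ref{main}(iii) gives the following groups for generic $x$. We give $K$ up to isogeny.
\[
\begin{array}{c|c|c|c|c|c}
(G,m)&K&V&W&d&\Gamma^0_{\geom}\\ \hline
({}^2A_2,2)&SL_2&\operatorname{Sym}^4\bC^2&S_3&3&SL_6\\
(E_7,2)&SL_8&\wedge^4\bC^8&W(E_7)&63&Sp_{2903040}\\
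({}^3D_4,3)&SL_3&\operatorname{Sym}^3\bC^3&G_4&8&SO_{24}\\
(E_6,3)&SL_3^3&(\bC^3)^{\otimes3}&G_{25}&24&SL_{648}\\
(E_8,3)&SL_9&\wedge^3\bC^9&G_{32}&80&SO_{155520}\\
(E_8,5)&SL_5^2&\bC^5\otimes\wedge^2\bC^5&G_{16}&48&SO_{600}
\end{array}
\]

\subsection{Epipelagic representations}
Suppose that the grading comes from a parahoric subgroup $P$ with stable functionals, as in \cite{RY}. Then $Z=I$ is finite and abelian. The sum of $S(y)$ over all $\chi$ equals $\sum_{g\in K(k)}\psi(\la gx,y\ra)$. This is the character, on $P^+/P^{++}$, of the representation of $P$ whose compact induction gives the epipelagic supercuspidal representations attached to $x$. Theorem~\ref{main} describes every constituent of the corresponding local system.

\section{Proofs of key preliminary results}\label{key}

We work over $\bC$ until Section~\ref{proofmain}. Put $\Omega=Wx=X\cap\Lc$, and write $\omega(b)=\la\omega,b\ra$. The set $\Omega$ lies on a sphere for a $W$-invariant Hermitian norm, and its sum is zero. We write $\chi_\omega$ for the character of $I$ on the stalk of $\cL_\chi$ at $\omega$, so that $\chi_{wx}=w\chi$.

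\subsection{The family $\cA$}

\begin{lemma}\label{family}
\begin{enumerate}
\item[(i)] We have $A_b\in\cP$ and $\Phi(A_b)=\bigoplus_{\omega\in\Omega}\Phi_\omega$. Here $\Phi_\omega$ is a line placed at $\omega(b)$, with monodromy $(-1)^d$. The family $\cA$ is locally trivial where the values $\omega(b)$ are distinct.
\item[(ii)] The lines $\Phi_\omega$ form local systems on $B$, all with the same character $\varepsilon:\pi_1(B)\to\{\pm1\}$.
\item[(iii)] Suppose that the values $\omega(b)$ are distinct. Then $m_{\omega'\omega}=0$ if and only if $m_{\omega\omega'}=0$. The object $A_b$ is semisimple, and its simple summands correspond to the components of the graph of nonzero $m_{\omega'\omega}$.
\end{enumerate}
Parts (i) and (iii) also hold for the function $\xi_H+y_0$ on $X_H$.
\end{lemma}

\begin{proof}
Put $y=b+y_0$. A point $v\in X$ is critical for $y$ when $[v,y]=0$. By \eqref{centralizer}, the critical set is $\Omega$. The Hessian at $\omega$ is the form $\la[\nu,[\nu,\omega]],y\ra$ on $\Lk/\Ll_0$. It is nondegenerate, since $\operatorname{ad}\omega$ and $\operatorname{ad}y$ are invertible on $\Ll^\perp$.

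Extend $\cL_\chi$ by zero to $\bP(V\oplus\bC)$. Before $\Pi$ is applied, $\cA$ is the proper direct image of this sheaf along the family of hyperplanes $\{y=t\}$. The sheaf is $K$-equivariant, so its singular support is conormal to the $K$-orbits. A point of $\overline X$ at infinity is represented by a nilpotent $v\neq0$. If the hyperplane were tangent to the orbit of this point, we would have $[v,y]=0$, contrary to \eqref{centralizer}. So the family is non-characteristic at infinity. By \cite[Section 5.4]{KaS}, the only singularities of the direct image are those of the Morse points. This proves (i).

The determinant of the Hessian is a polynomial in $(\omega,b)$ with no zero on $\Lc^{\reg}\times B$. It is therefore a product of a function of $\omega$ and a function of $b$. The local system $\Phi_\omega$ is given by its square root, which proves (ii).

By the Picard--Lefschetz formula, $m_{\omega'\omega}$ is, up to sign, the intersection number of the two vanishing cycles. Since $\cL_\chi$ is unitary, $m_{\omega\omega'}$ is its complex conjugate up to sign. A subobject of $A_b$ is a subset of $\Omega$ closed under the nonzero maps $m_{\omega'\omega}$. Part (iii) follows. The arguments for (i) and (iii) apply equally to $G_H$.
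\end{proof}

By (ii), we may identify all the spaces $\Phi(A_b)$ with one space $\Phi=\bigoplus\Phi_\omega$, up to an overall sign. Let $B_n\subset B$ be the set of $b$ which separate the distinct sums of at most $n$ elements of $\Omega$. It is the complement of finitely many hyperplanes. For $a\le n$, the relative convolution power $\cA^{*a}$ is locally trivial over $B_n$. So $\operatorname{Hom}(\one,A_b^{*a})\subset\Phi^{\otimes a}$ is independent of $b\in B_n$.

For $b\in\bigcap B_n$, the group $\Gamma=\Gamma(A_b)$ is reductive by (iii). Its determinant has finite order, since $\sum\omega=0$. We will use the following standard fact several times:
\begin{equation}\label{invariants}
\begin{gathered}
\text{a reductive subgroup of $GL(\Phi)$ with finite determinant is}\\
\text{the stabilizer of its invariants in the spaces $\Phi^{\otimes a}$.}
\end{gathered}
\end{equation}
Thus $\Gamma\subset GL(\Phi)$ is independent of $b$. It contains the torus $T=\operatorname{Hom}(\bZ\Omega,\bC^*)$, which acts on $\Phi_\omega$ by $\omega$. By Lemma~\ref{formal}(ii), we have $\Gamma\subset\pm\Gamma^0$.

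Let $w\in W$. A lift of $w$ to $N$ gives an isomorphism $A_b\cong A_{wb}$. Combined with parallel transport, it gives an operator $\dot w\in GL(\Phi)$, which normalizes $\Gamma$ and sends $\Phi_\omega$ to $\Phi_{w\omega}$. We fix one such operator for each $w$. The group $N\cap Z$ acts on $A_b$ by automorphisms, and it acts on $\Phi_\omega$ by $\chi_\omega\cdot\det_{\Lk/\Ll_0}$.

\subsection{Behavior near a hyperplane}
Let $H\subset\Lc^*$ be a hyperplane, let $z\in H$ be a general point, and let $b=z+u\xi_H$ with $u$ small. The values $\omega(b)$ form clusters around the points $\omega(z)$. Translate each cluster of $A_b$ to the origin and rescale it by $u^{-1}$. Let $A_H\in\cP$ be the direct sum of the results. Then $\Phi(A_H)=\Phi$, with $\Phi_\omega$ placed at $\omega(\xi_H)$.

The elements of $\Omega$ in one cluster lie on a complex line, and hence on a circle. So we may compute $m_{\omega'\omega}$ along chords, once we fix a sense for half turns. No further choice is involved, because all the lines $\Phi_\omega$ have the same monodromy.

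\begin{lemma}\label{wall}
Let $\omega\ne\omega'$ lie in the same cluster.
\begin{enumerate}
\item[(i)] We have $m_{\omega'\omega}=0$ unless $\omega'\in W_H\omega$.
\item[(ii)] For $s\in W_H-\{1\}$, we have $m_{s\omega,\omega}=\kappa(s,\chi_\omega)\,\dot s|_{\Phi_\omega}$, where the scalar depends only on $s$ and $\chi_\omega$.
\item[(iii)] The elements $s$ with $\kappa(s,\chi)\ne0$ generate $W_H(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By local triviality, we may replace $b$ by $u^{-1}z+\xi_H$. The critical locus of $z$ on $X$ is $X\cap\operatorname{Lie}G_H$. This is the disjoint union of the orbits $K_H\omega$, one for each $W_H$-orbit in $\Omega$. Let $\Lk_H^\perp$ be the orthogonal complement of $\Lk_H$ in $\Lk$, and consider the map:
\[
K_H\omega\times\Lk_H^\perp\to X,\qquad(v,\nu)\mapsto\exp(\sqrt u\,\nu)\,v.
\]
For small $u$ it embeds any given relatively compact open set. The pullback $g_u$ of the function $u^{-1}(z-\omega(z))+\xi_H+y_0$ is holomorphic in $\sqrt u$, and:
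\[
g_0(v,\nu)=\tfrac12\la[\nu,[\nu,v]],z\ra+\la v,\xi_H+y_0\ra.
\]
The first term is a nondegenerate quadratic form in $\nu$. Its discriminant is independent of $v$, because the connected group $K_H$ acts orthogonally on $\Lk_H^\perp$. So the object of $\cP$ defined by $g_0$ is that of $\xi_H+y_0$ on $K_H\omega$, convolved with the invertible object of a quadratic form. In particular, both objects give the same partition of $W_H\omega$ into simple summands.

The transport of a vanishing cycle of $g_0$ along a chord takes place in a relatively compact open set. On such a set, $g_u$ and $g_0$ have the same Morse critical points and the same critical values. By the Morse lemma and Moser's argument, $g_u$ is carried to $g_0$ there by an embedding close to the identity. Hence the vanishing cycles persist for small $u$, with the same intersection numbers. They stay near $K_H\omega$, which proves (i). For $\omega'\in W_H\omega$, the map $m_{\omega'\omega}$ is the one computed from $g_0$.

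Now identify $(X,\cL_\chi,\omega)$ with $(K/Z,\cL_{\chi_\omega},Z)$. Keep these data fixed, and let $\omega$ vary in $\Lc^{\reg}$ and $z$ in the general part of $H$. The function $g_0/\omega(\xi_H)$ varies continuously, with fixed Morse points and fixed critical values. By the same argument, the scalar $\dot s^{-1}m_{s\omega,\omega}$ is locally constant. The parameter space is connected, so (ii) follows. Part (iii) follows from (ii) and the first paragraph.
\end{proof}

Thus $A_H$ is independent of $z$ and $u$. Put $\Gamma_H=\Gamma(A_H)\subset GL(\Phi)$. The object $A_H$ is semisimple, and its simple summands correspond to the sets $W_H(\chi_\omega)\,\omega$. We call these sets the \emph{polygons} of $H$. On the span of the one-point polygons, $\Gamma_H$ acts through a subgroup of $\pm T$.

\subsection{Generation by rank one}

\begin{prop}\label{generation}
The algebraic group $\pm\Gamma$ is generated by $\pm T$ and the groups $\Gamma_H$, where $H$ runs over the walls.
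\end{prop}

\begin{proof}
Put $E=\cA^{*a}$. Its singularities lie on the hyperplanes $D_\lambda=\{t=\lambda(b)\}$, where $\lambda$ is a sum of $a$ elements of $\Omega$. Let $v\in\Phi^{\otimes a}$ be $T$-invariant, so that $v$ is a vanishing cycle along $D_0$. By Lemma~\ref{formal}(i), $v$ is fixed by $\Gamma$ if and only if $\var_0v$ is invariant under the monodromy of $E_b$ in the whole $t$-line. By parts (i) and (iii) of that lemma, $v$ is fixed by $\Gamma_H$ if and only if, for $b$ near a general point of $H$, $\var_0v$ is invariant under the monodromy in the cluster at $0$. By \eqref{invariants}, we get $\Gamma_H\subset\Gamma$.

Let $\Gamma'\subset\pm\Gamma$ be the group generated by $\pm T$ and the $\Gamma_H$ for walls $H$. It contains $\Gamma_H$ for every other hyperplane as well. Its submodules in $\Phi$ correspond to subsets of $\Omega$ which are unions of polygons for each $H$. So $\Phi$ is semisimple and $\Gamma'$ is reductive. By \eqref{invariants}, it remains to show that every $\Gamma'$-invariant $v\in\Phi^{\otimes a}$ is fixed by $\Gamma$.

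Choose a general affine line $u\mapsto b(u)$ in $\Lc^*$. It meets the hyperplanes outside $B_a$ at general points, with parameters $u_1,\dots,u_k$. Let $Y$ be the complement in the $(t,u)$-plane of the lines $D_\lambda$ and $u=u_i$. The generic stalks of $E$ form a local system on $Y$. Since $v$ is fixed by $-1$, the element $\var_0v$ is a single-valued flat section on the tube:
\[
\{(t,u)\in Y\mid 0<|t|<|\lambda(b(u))|\text{ for all }\lambda\ne0\}.
\]

Let $Y_i$ be the intersection of $Y$ with a small bidisk around $(0,u_i)$, fibered over a punctured disk $\Delta_i^*$ in the $u$-line. The group $\pi_1(Y_i)$ is generated by the loops in one fiber and by a lift of the loop around $u_i$. The former fix $\var_0v$, because $v$ is fixed by the corresponding $\Gamma_H$. The latter can be taken inside the tube. So $\var_0v$ extends to a single-valued section on $Y_i$.

Consider the line $L=\{t=\epsilon(u-u_0)\}$, with $u_0$ general and $\epsilon$ small and general. Over the complement of the disks $\Delta_i$, the set $L\cap Y$ lies in the tube. This includes large $u$, since each $\lambda(b(u))$ with $\lambda\ne0$ has nonzero slope. Over $\Delta_i$, it lies in $Y_i$. Hence $\var_0v$ is single-valued on $L\cap Y$.

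By Zariski's theorem, the fundamental group of a general line section maps onto that of the complement of a plane curve. So $\var_0v$ is invariant under $\pi_1(Y)$. In particular, it is invariant in each $t$-line, and $v$ is fixed by $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{complex}}\label{proofcomplex}

\subsection{The irreducible summands}
The group $N\cap Z$ commutes with the maps $m_{\omega'\omega}$. So $\chi_\omega$ is constant on each polygon, and $W^\flat_\chi$ fixes $\chi$. By Proposition~\ref{generation}, the $\Gamma$-module generated by $\Phi_x$ is:
\[
E=\bigoplus_{\omega\in W^\flat_\chi x}\Phi_\omega,
\]
and it is irreducible. It is irreducible under $\Gamma^0$ as well, since $\Gamma\subset\pm\Gamma^0$. The other summands are the spaces $\dot wE$. As $\dot w$ normalizes $\Gamma$, it suffices to treat $E$.

If $H$ is a reflecting hyperplane of $W^\flat_\chi$, then its pointwise stabilizer in $W_\chi^\flat$ is $W_H(\chi)$. To see this, take the character of $W^\flat_\chi$ which equals $\det$ on the reflections whose hyperplane is conjugate to $H$, and is trivial on the other reflections \cite{St}. The family of generating subgroups $W_{H'}(\chi)$ is stable under conjugation by $W^\flat_\chi$. So the image of this character is $\det W_H(\chi)$, and the assertion follows.

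\subsection{The tensor decomposition}
On $E$, the operators $\dot w$ for $w\in W^\flat_\chi$ form a projective representation. Let $H$ be a hyperplane of $W_j$, and let $w\in W_{j'}$ with $j'\ne j$. Then $w$ preserves $H$ and fixes $\xi_H$. By equivariance, and because $A_H$ is independent of $z$, the operator $\dot w$ maps each cluster isomorphically onto another. So it commutes with $\Gamma_H$ and respects the maps $m_{\omega'\omega}$.

By Lemma~\ref{wall}(ii), for $s\in W_H(\chi)-\{1\}$ the maps $m_{s\omega,\omega}$ add up to $\kappa(s,\chi)\dot s$ on $E$. Hence $\dot w$ commutes with $\dot s$ on $E$ whenever $\kappa(s,\chi)\ne0$. These elements $s$ generate $W_j$. Thus the operators belonging to different factors $W_j$ commute exactly, and not only up to scalars.

Choose a nonzero $v_x\in\Phi_x$. The basis $\dot w_1\cdots\dot w_rv_x$, for $w_j\in W_j$, identifies $E$ with $E_1\otimes\dots\otimes E_r$, in such a way that $W_j$ acts only on $E_j$. For $H$ as above, the group $\Gamma_H$ preserves the grading by each $W_{j'}$ with $j'\neq j$, and commutes with its action. So it acts only on $E_j$. The torus $T$ acts by tensor products of diagonal matrices, and the remaining $\Gamma_H$ act through $\pm T$.

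By Proposition~\ref{generation}, $\Gamma$ therefore acts on $E$ through $\prod GL(E_j)$. Since $E$ is irreducible, no simple factor acts on two of the $E_j$. So the derived Lie algebra acts through $\Lf_1\oplus\dots\oplus\Lf_r$, where $\Lf_j\subset\mathfrak{sl}(E_j)$ is semisimple and irreducible.

Fix $j$ for the rest of this section. Let $\Omega_j$ be the projection of $W^\flat_\chi x$ to the reflection representation of $W_j$. It is a free $W_j$-orbit, and it indexes the lines of $E_j$. The torus $T$ separates these lines, so they are the weight spaces of a Cartan subalgebra of $\Lf_j$. The group $W_j$ acts on the weights by automorphisms of the root system.

\subsection{Minuscule representations}

\begin{lemma}\label{round}
Let $E'$ be a faithful irreducible representation of a nonzero semisimple Lie algebra. Suppose that a real linear map sends its weights, counted with multiplicity, injectively into a Euclidean sphere. Then $E'$ is minuscule. If the sphere is a circle, then the Lie algebra is $\mathfrak{sl}(E')$, $\mathfrak{sp}(E')$, or $\mathfrak{so}(E')$ with $\dim E'$ even.
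\end{lemma}

\begin{proof}
Every weight is a vertex of the weight polytope, so $E'$ is minuscule. On a circle, a given nonzero difference occurs at most twice. So every root vector has rank at most two. For a Lie algebra which is not simple, this leaves only $\bC^2\otimes\bC^2$, which is the standard representation of $\mathfrak{so}_4$. The minuscule representations of simple Lie algebras which are not standard, up to automorphism, are:
\begin{equation}\label{list}
\begin{gathered}
\wedge^k\bC^n\quad(n\ge5,\ 2\le k\le n-2),\qquad(E_6,27),\qquad(E_7,56),\\
\text{the spin or half-spin representation of }\mathfrak{so}_n\quad(n=7\text{ or }n\ge9).
\end{gathered}
\end{equation}
Each has a root vector of rank at least three.
\end{proof}

Restriction to $T$ shows that the lemma applies to $E_j$. So $E_j$ is minuscule, and the theorem holds for this factor if $W_j$ has rank one. From now on, assume that $W_j$ has rank at least two.

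For a hyperplane $H$ of $W_j$, let $\Ls_H\subset\Lf_j$ be the image of the derived Lie algebra of $\Gamma_H$. By Lemma~\ref{formal}(ii), its irreducible summands in $E_j$ are the polygons of $H$. They all have size $e_H=|W_H(\chi)|\ge2$. By Lemma~\ref{round}, each is a standard representation. So exactly one simple factor of $\Ls_H$ acts on each polygon, unless the polygon is a square carrying $\mathfrak{so}_4$.

\subsection{The Lie algebra $\Lf_j$ is simple}
The coroots of a simple factor of $\Ls_H$ have eigenvalues in $\{0,\pm1\}$ on $E_j$. An $\mathfrak{sl}_2$ which projects nontrivially to two simple ideals of $\Lf_j$ has an eigenvalue at least $2$. So each simple factor of $\Ls_H$ lies in one simple ideal of $\Lf_j$. We claim that, for given $H$, they all lie in the same ideal.

Suppose not. Two factors in different ideals must act together on some polygon, which is then a square carrying $\mathfrak{so}_4$. So $e_H=4$. Every factor lies in a different ideal from some other factor, so all factors are copies of $\mathfrak{sl}_2$, and any two are joined by a chain of shared squares. If $\xi_H$ takes the values $c,ic,-c,-ic$ on a square, then the root of either factor, as a character of the grading torus, is a side $\gamma$ of the square. It satisfies $\gamma^4=-4c^4$. Hence $\omega(\xi_H)^4$ is constant on $\Omega_j$.

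Let $s$ generate $W_H(\chi)$, and choose a reflection $s'\in W_j$ which does not commute with $s$. The group $\la s,s'\ra$ acts irreducibly on the plane spanned by the two root lines. For $\omega\in\Omega_j$ we have $(s'\omega)(\xi_H)=\zeta\,\omega(\xi_H)$, with $\zeta^4=1$. Moreover $\zeta\ne1$, since $s'\omega\neq\omega$ and the two roots are not orthogonal. So the projections of the points of $\Omega_j$ to this plane span at most three lines. These lines are permuted by $\la s,s'\ra$.

The orbits of $s$ on lines have size four, except for its two eigenlines. The eigenline killed by $\xi_H$ does not occur, since $\Omega_j$ is a free orbit. So only the root line of $s$ occurs, and it is stable under $s'$. This contradiction proves the claim.

The set $\Omega_j$ is the product of the weight sets of the simple ideals of $\Lf_j$. The group $W_H(\chi)$ preserves each polygon of $H$. So it changes only the coordinate of the ideal containing $\Ls_H$. As it acts by automorphisms of the root system, it acts through a permutation of that factor. Therefore reflections attached to different ideals commute. Since $W_j$ is irreducible, they are all attached to one ideal. Since $W_j$ is transitive on $\Omega_j$, there is no other ideal.

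\subsection{Excluding the other minuscule representations}
It remains to show that $E_j$ is not in the list \eqref{list}. By the classification \cite{ShT}, $W_j$ has a hyperplane with $e_H\in\{2,3\}$, unless it is $G_8$ or $G_{16}$. The orders of these two groups, $96$ and $600$, are not dimensions in \eqref{list}.

So choose $H$ with $e_H\in\{2,3\}$. Then $\Ls_H$ is a product of copies of $\mathfrak{sl}_{e_H}$. The sum of one root vector from each copy has square zero on $E_j$, and has rank $\dim E_j/e_H\ge\dim E_j/3$.

In $\wedge^k\bC^n$, $(E_6,27)$ and $(E_7,56)$, a nonzero element of square zero is a root vector. Indeed, every other nonzero nilpotent orbit contains the orbit $2A_1$ in its closure, and that orbit has nonzero square. The rank of a root vector, divided by the dimension, is:
\[
\frac{k(n-k)}{n(n-1)}\le\frac5{16},\qquad\frac6{27},\qquad\frac{12}{56}.
\]
All three are less than $1/3$, so these cases do not occur.

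Suppose finally that $E_j$ is a spin or half-spin representation. Then $W_j$ is a $2$-group, so it is $G(m',p',2)$ with $m'$ a power of $2$. Take any $H$ with $e_H=2$, and consider the diagonal $\mathfrak{sl}_2$ in $\Ls_H$, with its Cartan element $h$ a diagonal matrix. All eigenvalues of $h$ on $E_j$ are $\pm1$. Write $h=(h_1,h_2,\dots)$ in the usual coordinates. Then $(\sum\pm h_i)^2=4$ for every sign pattern which occurs. This forces $h_ih_{i'}=0$ for $i\neq i'$, so $h$ has one nonzero coordinate, equal to $\pm2$.

Thus this $\mathfrak{sl}_2$ is a standard $\mathfrak{so}_3\subset\mathfrak{so}_n$. Its Weyl element permutes the lines of $E_j$ as the reflection in $H$ does. In the vector representation, it exchanges two opposite weight lines and acts as a reflection on their orthogonal complement. Its image in the Weyl group of $\mathfrak{so}_n$ is therefore a change of signs.

So all reflections of $W_j$ with $e_H=2$ commute. But they generate a group containing a dihedral group of order $2m'$ if $m'\ge4$, and they generate $W(B_2)$ if $m'=2$. Neither group is abelian. This completes the proof of Theorem~\ref{complex}.

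\section{Proof of the main theorem}\label{proofmain}

\subsection{Proof of part (i)}
The complexes $Ry_!\cL_\chi[d]$ on $\bA^1$ form a constructible family over the $R$-scheme $\Lc^{\reg}\times U$. Stratify the base so that the family is locally trivial on each stratum. After excluding finitely many primes, each geometric fiber is tamely ramified and has the local invariants of some fiber in characteristic zero \cite[Section 4.7]{K1}. By Lemma~\ref{family}, its perverse cohomology is constant outside degree zero, and its vanishing cycles have total dimension $|W|$.

For such a complex $A$, the cohomology $R\Gamma_c(\bA^1,A\otimes\cL_\psi)$ lies in degree zero and has dimension $|W|$. Indeed, constant sheaves contribute nothing, the vanishing follows from total wildness at infinity, and the dimension follows from the Grothendieck--Ogg--Shafarevich formula.

The orbit $X$ is smooth, closed and connected. So the Fourier transform of $\cL_\chi[d]$ is a pure, geometrically simple perverse sheaf \cite{KL}. We have just seen that on $U$ it is a shift of $\cF$, and that $\cF$ has constant rank $|W|$. Its stalk at the generic point of a divisor is the space of inertia invariants. Hence it is unramified in codimension one, and so lisse, by purity of the branch locus. This proves (i).

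\subsection{Comparison with characteristic zero}
Let $\Gamma_k$ be the geometric monodromy group of the pullback of $\cF$ under:
\[
\Gm\times B\to U,\qquad(\tau,b)\mapsto\tau(b+y_0).
\]
By $K$-equivariance, $\Gamma_k$ has finite index in $\Gamma_{\geom}$. Its identity component is semisimple \cite[1.3.9]{D2}. For a complex point $x'\in\Lc^{\reg}$, let $\widetilde\Gamma(x')\subset\pm\Gamma$ be generated by $\Gamma$ and the image of $\varepsilon$.

\begin{prop}\label{comparison}
For large $p$ and any $x\in\Lc^{\reg}(k)$, there is a complex point $x'$ such that $\Gamma_k$ is conjugate to a subgroup of $\widetilde\Gamma(x')$ containing the derived group of $\widetilde\Gamma(x')^0$. We may arrange that $-x'\in Wx'$ if and only if $-x\in Wx$.
\end{prop}

\begin{proof}
We use noetherian induction on $\Lc^{\reg}_R$. It suffices to take an integral subscheme $S$ which is flat over $R$, and to prove the assertion on a dense open subset of $S$. Let $x'$ be a complex point over its generic point, and put $\widetilde\Gamma=\widetilde\Gamma(x')$. The last assertion holds after shrinking $S$.

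Fix $n$, and spread out $B_n$ and $\cA$ over $S$. For $a,a'\le n$, consider the morphisms $\cA^{*a}\to\cA^{*a'}$ over $\bA^1\times B_n$. At $x'$, the families are locally trivial with perverse fibers. So these morphisms are the flat families of morphisms in $\cP$, that is, the $\widetilde\Gamma$-equivariant maps $\Phi^{\otimes a}\to\Phi^{\otimes a'}$.

At a point $x$ of characteristic $p$, apply the Fourier transform along $\bA^1$. It is an equivalence which takes convolution to tensor product. With the shift omitted, it takes $\cA$ to the pullback of $\cF$, extended by zero across $\tau=0$. So at $x$ the same morphisms are the $\Gamma_k$-equivariant maps between tensor powers of the stalk.

By Deligne's generic base change theorem \cite{D1}, after shrinking $S$ these finitely many spaces of morphisms form lisse sheaves, compatibly with base change. Specialization therefore identifies the equivariant maps for $\widetilde\Gamma$ with those for $\Gamma_k$, in degrees at most $n$. The identification respects composition, tensor product and permutations. It respects the trace of an endomorphism $f$ if $n$ is large enough, because the trace is the scalar by which the derivation induced by $f$ acts on the top exterior power. We now choose $n$ large enough for the next two steps.

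The variety $GL(\Phi)/\widetilde\Gamma$ is affine. So $\widetilde\Gamma$ is the stabilizer of a finite family $t$ of maps between tensor powers, whose $GL(\Phi)$-orbit is closed. By classical invariant theory, the invariant functions of such a family are generated by finitely many traces of tensor products composed with permutations. The corresponding family $t'$ at $x$ has the same traces. Hence the closure of its orbit contains $t$. By Luna's slice theorem \cite{Lu}, the stabilizer of $t'$ is conjugate into that of $t$. Thus we may assume that $\Gamma_k\subset\widetilde\Gamma$.

The two groups are reductive and have commutants of the same dimension in degrees at most $n$. So they have the same submodules in any prescribed finite set of representations of $\widetilde\Gamma$. Applied to the adjoint representation, this shows that $\operatorname{Lie}\Gamma_k$ is a $\widetilde\Gamma$-stable ideal. Let $\Lf$ be the sum of the simple ideals of $\operatorname{Lie}\widetilde\Gamma$ which it does not contain. The image of $\Gamma_k$ in $\operatorname{Aut}\Lf$ is finite. By Jordan's theorem, the irreducible representations of this image have degree bounded in terms of $|W|$.

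For each of the finitely many possible $\Lf\ne0$, the image of $\widetilde\Gamma$ in $\operatorname{Aut}\Lf$ has an irreducible representation of larger degree. Include these in the prescribed set. Then $\Lf=0$, as required.
\end{proof}

\subsection{Proof of parts (ii) and (iii)}
By Proposition~\ref{comparison}, $\Gamma^0_{\geom}=\Gamma_k^0$ is conjugate to the derived group of $\Gamma^0$ at $x'$. So (ii) follows from Theorem~\ref{complex}.

In case (iii), $\Gamma^0$ is irreducible with trivial determinant, so it is semisimple. It contains $T$. If $-x\notin Wx$, the weights of $T$ are not symmetric. The representation is then not self-dual, and the group is $SL_{|W|}$.

If $-x\in Wx$, the map $\iota:v\mapsto-v$ preserves $X$. The Fourier transform commutes with duality \cite{KL}, so $(\alpha,\beta)\mapsto\int_X\alpha\cup\iota^*\beta$ is a perfect pairing $\cF\otimes\cF\to\Ql(-d)$. It is $(-1)^d$-symmetric. Together with (ii), this completes the proof of Theorem~\ref{main}.

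\subsection{Proof of Corollary \ref{satotate}}
Here $\Gamma_k$ is the geometric monodromy group of $\cF|_B$, and $C\subset\Gamma_k\subset\pm C$. We claim that the arithmetic monodromy group lies in $\Gm\cdot C$. It normalizes $C$, so only the case $C=SO_{|W|}$ needs proof.

Choose $b\in B(k)$ such that the values $\omega(b)$ are distinct and nonzero, and restrict $\cF$ to the line $\tau\mapsto\tau b$. By Laumon's stationary phase theorem \cite{La}, wild inertia at infinity acts through the distinct characters given by $\cL_\psi(\omega(b)\tau)$. These have odd order and are defined over $k$. So their eigenlines are isotropic, are paired by the quadratic form, and are preserved by a Frobenius element at infinity. This element is a similitude which preserves a maximal isotropic subspace. Hence it lies in $\Gm\cdot SO_{|W|}$, and the claim follows.

Thus Frobenius acts trivially on the geometric invariants of $(\cF\otimes\cF^\vee)^{\otimes a}$. By the trace formula and \cite{D2}, we obtain:
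\[
\frac1{|B(k)|}\sum_{y\in B(k)}\bigl(q^{-d/2}|S(y)|\bigr)^{2a}
=\dim\operatorname{End}_C\bigl((\bC^{|W|})^{\otimes a}\bigr)+O(q^{-1/2}).
\]
The implied constant is bounded by the Betti numbers of an additive character sum of bounded degree on $B\times(K/Z^0)^{2a}$. By \cite{K4}, it is independent of $(k,x,\psi)$. The main term is the $2a$-th moment of $|\operatorname{tr}g|$ on the compact form of $C$. All the measures are supported in $[0,|W|]$, so convergence of these moments proves the corollary.

\end{document}
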